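\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\po{P_{\omega}}
\def\eo{E_{\omega}}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\one{\mathbf{1}}
\def\TT{\widetilde{T}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}

\title{The exact singularity of the quenched rate function for every
recurrent random walk in i.i.d.\ random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be the rate function of quenched large deviations of a
recurrent random walk in i.i.d.\ random environment on $\Z$. Greven
and den Hollander conjectured, and Devulder proved for uniformly
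elliptic environments, that $I''(\theta)\to+\infty$ as
$\theta\to0^+$. We find an exact equivalent of $I''$, with an error
term, for all non-constant recurrent i.i.d.\ environments for which
$I$ is finite. No ellipticity, second moment or regularity of the law
is needed. When the increments of the potential have finite variance
$\sigma^2$, the result reads
$I''(\theta)\sim\sigma^2/(2\theta\log^2\theta)$. We also prove a
second conjecture of Greven and den Hollander, which compares the rate
function of a ballistic walk with that of the homogeneous walk having
the same speed.
\end{abstract}

\noindent\textbf{AMS Classification:} 60K37, 60F10, 60G50, 82B44.

\section{Introduction}

\subsection{The model}

Let $\omega=(\omega_i)_{i\in\Z}$ be i.i.d.\ random variables with
values in $(0,1)$. Their law is denoted by $\P$ and the corresponding
expectation by $\E$. Under the quenched law $\po$, the random walk in
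random environment (RWRE) $(S_n)_{n\ge0}$ is the Markov chain which
starts at $0$ and moves from $i$ to $i+1$ with probability $\omega_i$,
and to $i-1$ otherwise. Put
\[
\rho_i:=\frac{1-\omega_i}{\omega_i},\qquad \xi_i:=\log\rho_i,\qquad
V(n):=\xi_1+\dots+\xi_n\quad(n\ge0),
\]
and $\xi:=\xi_0$. The random walk $V$ is called the potential. Until
the end of Section~\ref{secproof}, our only standing hypothesis is
\begin{equation}\label{H}
\E|\xi|<\infty,\qquad \E\xi=0,\qquad \P(\xi\neq0)>0.
\end{equation}
The RWRE is then recurrent (Solomon \cite{So}). Conversely, a
recurrent RWRE which does not satisfy \eqref{H} either is the simple
random walk, or has a rate function which is infinite outside the
origin (see Subsection~\ref{subrem}).

Greven and den Hollander \cite{GH} showed that for almost every
$\omega$, the laws of $S_n/n$ under $\po$ obey a large deviation
principle with a deterministic rate function $I$; see also Comets,
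Gantert and Zeitouni \cite{CGZ}. If
\[
\tau_a:=\inf\{n\ge0,\ S_n=a\},\qquad
\gamma(r):=-\E\log\eo(e^{-r\tau_1})\quad(r\ge0),
\]
then
\begin{equation}\label{leg}
I(\theta)=\sup_{r\ge0}\,[\theta\gamma(r)-r],\qquad 0\le\theta\le1.
\end{equation}
This is usually stated under the ellipticity condition
\begin{equation}\label{ell}
\P(\e_0\le\omega_0\le1-\e_0)=1\quad\text{for some }\e_0>0.
\end{equation}
We check in Lemma~\ref{ldp} that \eqref{H} is enough.

\subsection{Results}

In the recurrent case the walk is much slower than diffusive (Sinai
\cite{Si}), so one expects $I$ to be singular at the origin. Open
problem 2 of \cite{GH} asked for a proof that $I''(0^+)=+\infty$. This
was given by Devulder \cite[Theorem 1.1]{De} under \eqref{H} and
\eqref{ell}, after Taleb \cite{Ta} had treated the exactly solvable
diffusion in a Brownian potential. Our aim is to determine the
singularity exactly, under \eqref{H} alone.

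The answer involves the valleys of the potential. For $h>0$ and
$x\in\R$, let
\[
R_n:=V(n)-\min_{0\le k\le n}V(k),\qquad
T_h:=\inf\{n\ge0,\ R_n\ge h\},
\]
\[
A_x:=\inf\{n\ge0,\ V(n)\ge x\}.
\]
Set $\ell^\up(h):=\E T_h$ and $d^\up(h):=\E(T_h\wedge A_1)$. Let
$\ell^\dn$ and $d^\dn$ be the same quantities for $-V$, and
\[
\ell:=\ell^\up+\ell^\dn,\qquad d:=d^\up+d^\dn,\qquad \delta:=d/\ell .
\]
Thus $\ell(h)$ is the mean length needed by $V$ to fall by $h$ and
then rise by $h$, that is, the mean distance between consecutive
valleys of depth at least $h$. We shall see that $\ell(h)=e^{o(h)}$
and that $\delta(h)\to0$ as $h\to+\infty$. For $0<\theta<1$, define
\[
h_\theta:=\inf\{h>0,\ \ell(h)e^{-h}\le\theta\}.
\]
Since $\ell$ is nondecreasing, $\ell(h_\theta)e^{-h_\theta}=\theta$.
In words, $\theta$ is the speed of a particle which spends a time
$e^{h_\theta}$ in each valley of depth at least $h_\theta$.

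\begin{theo}\label{main}
Assume \eqref{H}. As $\theta\to0^+$, we have $\delta(h_\theta)\to0$
and
\begin{equation}\label{eqmain}
I''(\theta)=\frac{1+O(\delta(h_\theta))}{\theta\,\ell(h_\theta)}.
\end{equation}
In particular, $I''(\theta)=\theta^{-1+o(1)}$. More generally, for
each $k\ge2$,
\begin{equation}\label{eqk}
I^{(k)}(\theta)=\frac{(-1)^k(k-2)!}{\theta^{k-1}\ell(h_\theta)}
\,[1+O(\delta(h_\theta))],
\end{equation}
whereas
\begin{equation}\label{eq01}
I(\theta)\sim\theta I'(\theta)\sim
\theta\int_{h_\theta}^{\infty}\frac{du}{\ell(u)}.
\end{equation}
\end{theo}

In the classical situations, $\ell$ can be evaluated.

\begin{cor}\label{cor}
Assume \eqref{H}, let $\theta\to0^+$ and write $t:=\log(1/\theta)$.

\noindent{\rm(i)} If $\sigma^2:=\E\xi^2<\infty$, then
\[
I(\theta)\sim\frac{\sigma^2\theta}{2t},\qquad
I''(\theta)\sim\frac{\sigma^2}{2\theta t^2}.
\]
{\rm(ii)} If $\E|\xi|^3<\infty$, in particular under \eqref{ell}, then
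\[
I''(\theta)=\frac{\sigma^2}{2\theta t^2}
\left[1-\frac{4\log t}{t}+O\Big(\frac1t\Big)\right].
\]
{\rm(iii)} If $\P(|\xi|>x)$ is regularly varying with index $-\alpha$,
$1<\alpha<2$, and $\P(\xi>x)/\P(|\xi|>x)\to p\in[0,1]$, then
\[
I''(\theta)\sim\frac{\P(|\xi|>t)}{c_{\alpha,p}\,\theta},
\]
where $c_{\alpha,p}\in(0,\infty)$ is the analogue of $\ell(1)$ for the
limiting stable process.
\end{cor}

Theorem~\ref{main} comes from the following description of the hitting
times. The measure $\nu$ is the density of states of the generator of
the walk.

\begin{prop}\label{spike}
Assume \eqref{H}. There is a probability measure $\nu$ on $[0,2]$ such
that
\begin{equation}\label{stieltjes}
\gamma'(r)=\int\frac{e^r}{e^r-1+\lambda}\,\nu(d\lambda),\qquad r>0,
\end{equation}
and its distribution function $N(\lambda):=\nu([0,\lambda])$ satisfies
\begin{equation}\label{eqN}
\frac{1}{N(e^{-h})}=\ell(h)+O(d(h)),\qquad h\to+\infty.
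\end{equation}
\end{prop}

Estimate \eqref{eqN} is a form of Dyson's singularity \cite{Dy}. For
Jacobi matrices whose entries have logarithms of finite variance,
Kotowski and Vir\'ag \cite{KV} obtained the leading order of this
singularity, by comparing the number of small eigenvalues with the
number of crossings of height $(1\pm\e)h$. For Sinai's walk, the
correspondence between small eigenvalues and the $h$-extrema of Neveu
and Pitman \cite{NP} is due to Bovier and Faggionato \cite{BF}. We
take from these papers the idea of counting valleys. Our contribution
is a comparison which loses only $O(1)$ on the depth, for every law
satisfying \eqref{H}.

The function $\gamma$ is also related to the free energy of the random
field Ising chain (see Subsection~\ref{subrem}). Collin \cite{C1,C2}
found the leading term of this free energy when the variance is
finite. Together with \eqref{stieltjes}, his result would give another
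route to Corollary~\ref{cor}(i). Finer expansions are known under a
density assumption and higher moment conditions (Giacomin and
Greenblatt \cite{GG}, Collin et al.\ \cite{CGGH}, Collin \cite{C2}).
All these results require a finite variance. Theorem~\ref{main} does
not even require $\xi$ to be in a domain of attraction, and its error
term applies to atomic laws as well.

\bigskip
Our second theorem concerns the ballistic case $m:=\E\rho_0<1$, in
which $S_n/n$ tends to $v:=(1-m)/(1+m)$ (see \cite{So}). Let
$\widehat I$ be the rate function of the homogeneous nearest neighbour
walk with speed $v$. Open problem~3 of \cite{GH} is the conjecture
that $I<\widehat I$ above $v$. Devulder \cite{De} proved its analogue
for the diffusion in a drifted Brownian potential and left the
discrete case open. We know of no later solution.

\begin{theo}\label{comp}
Assume \eqref{ell}, that $\rho_0$ is not constant, and that
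$\E\rho_0<1$. Then
\[
\forall\theta\in(v,1],\qquad I(\theta)<\widehat I(\theta).
\]
\end{theo}

Section~\ref{secpot} contains the estimates on the potential. They are
used in Section~\ref{secspec} to count small eigenvalues and to prove
Proposition~\ref{spike}. Theorem~\ref{main} and Corollary~\ref{cor}
are deduced in Section~\ref{secproof}. In Section~\ref{seccomp} we
prove Theorem~\ref{comp} and add some remarks, one of which treats
transient walks with zero speed.

The letters $c$ and $C$ stand for positive constants which depend only
on the law of $\omega_0$ and may change from line to line.

\section{Estimates on the potential}\label{secpot}

We first study the regularity of $\ell$ and $d$
(Subsection~\ref{subreg}). We then bound a double sum of exponentials
of $V$ up to time $T_h$ (Subsection~\ref{subsum}), and deduce that
this sum reaches $e^h$ at a time close to $T_h$
(Subsection~\ref{subblock}). Under \eqref{H}, $V$ oscillates, so all
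its passage times are a.s.\ finite. Every statement of this section
also applies to $-V$.

\subsection{Regularity of $\ell$ and $d$}\label{subreg}

Stopping times refer to the filtration of $V$, possibly enlarged by a
random variable independent of $V$.

\begin{lemma}\label{reg}
If $\zeta\le T_h$ is a stopping time, then
\begin{equation}\label{rest}
\E(T_h-\zeta)\le d^\up(h)\,\E\lceil(h-R_\zeta)^+\rceil.
\end{equation}
Moreover $\ell$ is finite and, as $h\to+\infty$,
\[
\delta(h)\to0,\qquad \ell(h+1)\sim\ell(h),\qquad d(h+1)\sim d(h).
\]
\end{lemma}

\begin{proof}
Given a finite stopping time $\zeta$, we mark with a prime the objects
built from $V':=V(\zeta+\cdot)-V(\zeta)$. Since
$R_{\zeta+n}\ge\max(R'_n,R_\zeta+V'(n))$,
\begin{equation}\label{restart}
T_h\le\zeta+T'_h\wedge A'_{h-R_\zeta}.
\end{equation}
Deterministic $\zeta$ give, for all integers $j,n\ge1$,
\begin{equation}\label{geom}
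\P(T_h>jn)\le\P(T_h>n)^j,
\end{equation}
so $\ell$ is finite. With $\zeta=T_h\wedge A_k$ we get
$T_h\wedge A_{k+1}\le T_h\wedge A_k+T_h'\wedge A_1'$. Hence
$\E(T_h\wedge A_y)\le\lceil y^+\rceil d^\up(h)$ for all $y$, and
\eqref{rest} follows from \eqref{restart}. Using \eqref{rest} at
height $h+y$ with $\zeta=T_h$, we obtain
\begin{equation}\label{incr}
0\le\ell(h+y)-\ell(h)\le\lceil y\rceil\,d(h+y),\qquad y\ge0.
\end{equation}

Next, \eqref{restart} with $\zeta=n$ yields
\begin{equation}\label{dbound}
d^\up(h)\le\E(A_1\wedge n)+\P(A_1>n)\,\ell^\up(h).
\end{equation}
We have $\ell^\up(h)\to\infty$, and $\P(A_1>n)$ is arbitrarily small
for large $n$. Thus $\delta(h)\to0$, and \eqref{incr} gives
$\ell(h+1)\sim\ell(h)$.

Finally, $T_{h+1}\wedge A_1$ and $T_h\wedge A_1$ differ only on
$\{T_h<A_1\}$. By \eqref{restart} at height $h+1$ with $\zeta=T_h$,
\[
0\le d^\up(h+1)-d^\up(h)\le\P(T_h<A_1)\,d^\up(h+1),
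\]
and $\P(T_h<A_1)\to0$.
\end{proof}

It follows that $\ell(h)=e^{o(h)}$ and that, for $h\ge1$ and $y\ge0$,
\begin{equation}\label{potter}
\ell(h+y)\le Ce^{y/8}\ell(h),\qquad d(h+y)\le Ce^{y/8}d(h).
\end{equation}

\subsection{A double sum}\label{subsum}

For $x\ge0$, let $B_x:=\inf\{n\ge0,\ V(n)<-x\}$. We need a standard
bound on occupation times.

\begin{fact}\label{green}
For all $x,y\ge0$,
\begin{align}
\E\sum_{n<B_0}\one_{\{V(n)\le y\}}&\le C(1+y),\label{g1}\\
\E\sum_{n<A_x}\one_{\{V(n)\ge x-y\}}&\le C(1+y)^2.\label{g2}
\end{align}
\end{fact}

Indeed, by the duality lemma (Feller \cite[XII.2]{Fe}), the left side
of \eqref{g1} is the mass of $[0,y]$ for the renewal measure of the
weak ascending ladder heights. A renewal measure gives mass at most
$C(1+y)$ to any interval of length $y$. For \eqref{g2}, cut the path
at its strict ascending ladder times. Only the excursions starting at
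a height in $[x-y,x)$ contribute, and their mean number is at most
$C(1+y)$. Each of them contributes at most $C(1+y)$ in mean, by
\eqref{g1} for $-V$.

The next lemma is the main estimate of the paper. Put
\[
Y_n:=\sum_{i=0}^ne^{V(n)-V(i)}.
\]

\begin{lemma}\label{key}
For all large $h$,
\[
\E\sum_{n<T_h}Y_n\,e^{(h-R_n)/2}\le Ce^h.
\]
\end{lemma}

\begin{proof}
Write $Y_n=e^{R_n}W_n$. We have to show that
\[
\Sigma:=\E\sum_{n<T_h}W_n\,e^{-(h-R_n)/2}\le C.
\]

\emph{Step 1: the height of an excursion.} Let $a(x):=\P(A_x<B_0)$.
This function is nonincreasing, and equal to $1$ for $x\le0$. The
Markov property at time $A_x$ gives
\begin{equation}\label{super}
a(x+y)\ge a(x)\,\P(A_y<B_x),\qquad x\ge0,\ y\in\R.
\end{equation}
The probability $\P(A_1<B_x)$ is at least $a(1)>0$, and tends to $1$
as $x\to\infty$. Therefore
\begin{equation}\label{asub}
a(x-y)\le Ce^{y/8}a(x),\qquad x,y\ge0.
\end{equation}
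In particular, $1/a(x)\le Ce^{x/8}$.

\emph{Step 2: one excursion.} For $0\le x<h$, let
\[
F(x):=\E\sum_{n<B_x\wedge A_{h-x}}e^{-(h-x-V(n))/2}.
\]
Let $k\ge0$ be an integer. A term with $h-x-V(n)\in(k,k+1]$ can occur
only if $A_{h-x-k-1}\le n<B_x$. By the Markov property at time
$A_{h-x-k-1}$, \eqref{g2} and \eqref{super}, the mean number of such
terms is at most $C(k+2)^2a(h-k-1)/a(x)$. So, by \eqref{asub},
\begin{equation}\label{F}
F(x)\le C\sum_{k\ge0}(k+2)^2e^{-k/2}\,\frac{a(h-k-1)}{a(x)}
\le Ca(h)e^{x/8}.
\end{equation}
The Markov property at time $i$, \eqref{F} and \eqref{g1} now give
\begin{equation}\label{oneexc}
\E\sum_{0\le i\le n<B_0\wedge A_h}e^{-V(i)}e^{-(h-V(n))/2}
\le Ca(h)\,\E\sum_{i<B_0}e^{-7V(i)/8}\le Ca(h).
\end{equation}

\emph{Step 3: summing over excursions.} Let $0=z_0<z_1<\cdots$ be the
strict descending ladder times of $V$, and $G_k:=\{z_k<T_h\}$. This is
the event that the first $k$ excursions have height less than $h$, so
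$\P(G_k)=(1-a(h))^k$. For $z_k\le n<z_{k+1}$ we have
$R_n=V(n)-V(z_k)$ and
\[
W_n=Z_k+\sum_{i=z_k}^ne^{V(z_k)-V(i)},\qquad
Z_k:=\sum_{i<z_k}e^{V(z_k)-V(i)}.
\]
By the Markov property at $z_k$, \eqref{F} with $x=0$ and
\eqref{oneexc},
\begin{equation}\label{sumexc}
\Sigma\le Ca(h)\sum_{k\ge0}(1-a(h))^k\,[1+\E(Z_k\mid G_k)].
\end{equation}
Let $H_j:=V(z_{j-1})-V(z_j)>0$ and
$K_j:=\sum_{z_{j-1}\le i<z_j}e^{V(z_{j-1})-V(i)}$. Then
\[
Z_k\le\sum_{j=1}^kK_j\,e^{-(H_{j+1}+\dots+H_k)}.
\]
Given $G_k$, the pairs $(K_j,H_j)$, $1\le j\le k$, are independent,
with the law of $(K_1,H_1)$ given $G_1$. Hence
\[
\sup_k\E(Z_k\mid G_k)\le\frac{\E(K_1\mid G_1)}{1-\E(e^{-H_1}\mid G_1)}
\ \underset{h\to+\infty}{\longrightarrow}\
\frac{\E K_1}{1-\E e^{-H_1}}.
\]
The limit is finite by \eqref{g1}, so \eqref{sumexc} proves the lemma.
\end{proof}

\subsection{Stopping the double sum}\label{subblock}

Let $U$ be uniform on $[1/2,1]$ and independent of $V$. For $h\ge1$,
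define
\[
\TT_h:=\inf\{n\ge0,\ Y_0+\dots+Y_n>Ue^h\}.
\]
Since $Y_0=1$ and $Y_{T_h}\ge e^h$, we have $1\le\TT_h\le T_h$. By
construction,
\begin{equation}\label{block}
\sum_{0\le i\le k<\TT_h}e^{V(k)-V(i)}\le e^h.
\end{equation}
The threshold is taken random in order to control $R$ at time $\TT_h$.

\begin{lemma}\label{stop}
For all large $h$, $\E\TT_h\ge\ell^\up(h)-Cd^\up(h)$.
\end{lemma}

\begin{proof}
We have $\P(\TT_h=n\mid V)\le2e^{-h}Y_n$, and
$\lceil y\rceil\le2e^{y/2}$ for $y\ge0$. By Lemma~\ref{key},
\[
\E\lceil(h-R_{\TT_h})^+\rceil
\le4e^{-h}\,\E\sum_{n<T_h}Y_n\,e^{(h-R_n)/2}\le C.
\]
It remains to apply \eqref{rest} with $\zeta=\TT_h$.
\end{proof}

\section{Hitting times and small eigenvalues}\label{secspec}

In this section we prove Proposition~\ref{spike}. The measure $\nu$ is
constructed in Subsection~\ref{subnu}, by a version of the Thouless
formula \cite{Th}. We bound $N$ from below in Subsection~\ref{sublow}
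and from above in Subsection~\ref{subupp}, in the spirit of
Dirichlet--Neumann bracketing (see e.g.\ Faggionato \cite{Fa}).

\subsection{Construction of $\nu$}\label{subnu}

Let $P_n$ be the transition matrix, indexed by $\{0,\dots,n-1\}$, of
the walk which is reflected at $0$ (that is, $\omega_0$ is replaced by
$1$) and killed at $n$. We extend each function $f$ on this set by
$f(i)=0$ for $i\ge n$, and put
\[
\|f\|^2:=\sum_{i\ge0}e^{-V(i)}[f(i)^2+f(i+1)^2],\qquad
\cE(f):=\sum_{i\ge0}e^{-V(i)}[f(i+1)-f(i)]^2.
\]
The walk is reversible, the edge $\{i,i+1\}$ having conductance
$e^{-V(i)}$. So $\mathrm{Id}-P_n$ is self-adjoint for $\|\cdot\|$,
with quadratic form $\cE$. Let
$\lambda_{1,n},\dots,\lambda_{n,n}\in(0,2]$ be its eigenvalues, and
let $\nu_n$ be their empirical distribution.

\begin{lemma}\label{thouless}
Assume only that $\E|\xi|<\infty$. Almost surely, $\nu_n$ converges
weakly to a deterministic probability measure $\nu$, and
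\eqref{stieltjes} holds.
\end{lemma}

\begin{proof}
Let $r>0$ and $s:=e^r-1$. Let $\phi_i$ be the quenched expectation of
$e^{-r\tau_{i+1}}$ for the walk started at $i$. Conditioning on the
first step,
\begin{equation}\label{phi}
e^r\phi_i=\omega_i+(1-\omega_i)\phi_{i-1}\phi_i.
\end{equation}
As $\omega_0e^{-r}\le\phi_0\le e^{-r}$,
\begin{equation}\label{gbound}
r\le\gamma(r)\le r+\E\log(1+\rho_0)<\infty.
\end{equation}
By H\"older's inequality $\gamma$ is concave, hence continuous on
$(0,\infty)$. Put
$\psi_n:=1/\eo(e^{-r\tau_n})=(\phi_0\cdots\phi_{n-1})^{-1}$. The
ergodic theorem and monotonicity in $r$ show that a.s., for all $r>0$,
\begin{equation}\label{erg}
n^{-1}\log\psi_n\longrightarrow\gamma(r).
\end{equation}

By \eqref{phi}, $\psi$ solves
\[
\omega_n(f_{n+1}-f_n)=(1-\omega_n)(f_n-f_{n-1})+sf_n,\qquad n\ge1.
\]
Any solution with $0\le f_0\le f_1$ is nondecreasing. Let $u$ and $w$
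be the solutions with initial values $(1,1+s)$ and $(0,1)$. Then
$w\ge0$, $u-sw\ge0$, and $\psi=u+(\psi_1-e^r)w$ with $\psi_1\ge e^r$.
Hence
\begin{equation}\label{upsi}
u_n\le\psi_n\le(1+\psi_1/s)\,u_n.
\end{equation}
Now $u_n$ is a polynomial of degree $n$ in $s$, equal to $1$ at $s=0$.
It vanishes at $s=-\lambda$ if and only if $\lambda$ is an eigenvalue
of $\mathrm{Id}-P_n$. The eigenspace is then spanned by
$(u_0,\dots,u_{n-1})$, so the $n$ eigenvalues are distinct. Thus
$u_n=\prod_i(1+s/\lambda_{i,n})$, and \eqref{erg} and \eqref{upsi}
give
\[
\gamma(r)-\gamma(1)=\lim_{n\to\infty}
\int\log\frac{e^r-1+\lambda}{e-1+\lambda}\,\nu_n(d\lambda),\qquad r>0.
\]
The integrand is continuous on $[0,2]$. So every limit point $\nu$ of
$(\nu_n)$ satisfies the same identity, and therefore
\eqref{stieltjes}. Since a measure is determined by its Stieltjes
transform, $\nu$ is unique and deterministic.
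\end{proof}

\subsection{Each valley gives a small eigenvalue}\label{sublow}

\begin{lemma}\label{low}
Assume only that $\xi$ is integrable and takes both signs with
positive probability. For all $h>0$, $N(2e^{-h})\ge1/\ell(h)$.
\end{lemma}

\begin{proof}
Let $t_0:=0$. For odd $j$, let $t_j$ be the first time at which $V$
has fallen by at least $h$ from its maximum since $t_{j-1}$. For even
$j$, let it be the first time at which $V$ has risen by at least $h$
from its minimum since $t_{j-1}$. These times are integrable by
\eqref{geom}, and the law of large numbers gives
$t_{2k+1}/k\to\ell(h)$ a.s.

Let $b_j$ be a point of maximum of $V$ on $[t_{2j},t_{2j+1}]$, and
$m_j$ a point of minimum on $[t_{2j-1},t_{2j}]$. Then
\[
b_{j-1}<m_j<b_j,\qquad \min\{V(b_{j-1}),V(b_j)\}\ge V(m_j)+h.
\]
Suppose that $t_{2k+1}\le n$. Every function
$f=\sum_{j=1}^kx_j\one_{(b_{j-1},b_j]}$ satisfies
\[
\cE(f)\le\sum_{j=1}^k2x_j^2\big(e^{-V(b_{j-1})}+e^{-V(b_j)}\big)
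\le4e^{-h}\sum_{j=1}^kx_j^2e^{-V(m_j)}\le2e^{-h}\|f\|^2.
\]
By the min--max principle, at least $k$ of the $\lambda_{i,n}$ lie in
the closed set $[0,2e^{-h}]$. We conclude by letting $n\to\infty$.
\end{proof}

\subsection{There are few other small eigenvalues}\label{subupp}

\begin{lemma}\label{upp}
For all large $h$, $\nu([0,e^{-h}/2))\le1/(\ell(h)-Cd(h))$.
\end{lemma}

\begin{proof}
We now cut the half-line at other points $0=t_0<t_1<\cdots$. For odd
$j$, $t_j-t_{j-1}$ is the time $\TT_h$ of the walk
$V(t_{j-1}+\cdot)-V(t_{j-1})$. For even $j$, it is the time $\TT_h$ of
the opposite of this walk. A new independent variable $U$ is used at
each step. By Lemma~\ref{stop}, a.s.,
\begin{equation}\label{lln}
\lim_{k\to\infty}t_{2k}/k\ge\ell(h)-Cd(h).
\end{equation}

Let $f$ vanish at $t_j$ for every odd $j$. Denote by $\cE_j(f)$ and
$\|f\|_j^2$ the parts of the sums defining $\cE(f)$ and $\|f\|^2$
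which correspond to $t_{j-1}\le i<t_j$. For such an $i$ and odd $j$,
the Cauchy--Schwarz inequality and $f(t_j)=0$ give
\[
\max\{f(i)^2,f(i+1)^2\}\le\cE_j(f)\sum_{k=i}^{t_j-1}e^{V(k)}.
\]
Multiplying by $e^{-V(i)}$, summing over $i$ and using \eqref{block},
we get $\|f\|_j^2\le2e^h\cE_j(f)$. For even $j$ we have
$f(t_{j-1})=0$. The displayed bound then holds with the sum taken over
$t_{j-1}\le k\le i$, and \eqref{block} for $-V$ leads to the same
conclusion.

Thus $\cE(f)\ge\frac12e^{-h}\|f\|^2$ on a subspace whose codimension
is the number of odd $j$ with $t_j<n$. By the min--max principle, at
most that many eigenvalues lie in $[0,e^{-h}/2)$. This set is open in
$[0,2]$, so the lemma follows from \eqref{lln}.
\end{proof}

Lemmas~\ref{low} and~\ref{upp} show that for large $h$,
\[
\ell(h-1)-Cd(h-1)\le\frac1{N(e^{-h})}\le\ell(h+1).
\]
By \eqref{incr} and \eqref{potter}, this is \eqref{eqN}.
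Proposition~\ref{spike} is proved.\hfill$\Box$

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
\label{secproof}

We first transfer \eqref{eqN} to the derivatives of $\gamma$, and then
invert the Legendre transform \eqref{leg}.

\subsection{From $\nu$ to the rate function}

For $k\ge1$ and $s>0$, let
\[
M_k(s):=\int\Big(\frac{s}{s+\lambda}\Big)^k\nu(d\lambda)
=\int_0^\infty N(su)\,\frac{k\,du}{(1+u)^{k+1}}.
\]
With $s=e^r-1$, formula \eqref{stieltjes} reads
\begin{equation}\label{gM}
\gamma'(r)=\frac{1+s}{s}\,M_1(s).
\end{equation}

\begin{lemma}\label{Mk}
For each $k\ge1$, $M_k(e^{-h})=[1+O(\delta(h))]/\ell(h)$ as
$h\to+\infty$.
\end{lemma}

\begin{proof}
The function $u^{1/2}+u^{-1/2}$ is integrable for the probability
measure $k(1+u)^{-k-1}du$. So it suffices to prove that for large $h$
and all $y\in\R$,
\begin{equation}\label{unif}
|\ell(h)N(e^{-h-y})-1|\le C\delta(h)e^{|y|/2}.
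\end{equation}
Fix a large $h_*$. If $h+y\ge h_*$, then by \eqref{eqN} and
\eqref{incr} the left side of \eqref{unif} is at most
\[
C\,\frac{\ell(h)\,d(h+y)}{\ell(h+y)^2}
+(1+|y|)\,\frac{d(h+y^+)}{\ell(h+y)},
\]
and \eqref{potter} gives \eqref{unif}. If $h+y<h_*$, then
$h\le h_*+|y|$. Since $N\le1\le d$, the left side is at most
$\ell(h)\le\delta(h)\ell(h)^2\le C\delta(h)e^{h/4}$, and \eqref{unif}
holds again.
\end{proof}

By recurrence, $\gamma(0^+)=\gamma(0)=0$. Integrating \eqref{gM}, we
find that if $e^r-1=e^{-h}$ and $h\to+\infty$, then
\begin{equation}\label{gequiv}
\gamma(r)=\int_h^\infty M_1(e^{-u})\,du
\sim\int_h^\infty\frac{du}{\ell(u)}.
\end{equation}
Moreover $\gamma'$ is analytic and nonincreasing, with
$\gamma'(0^+)=+\infty$ and $\gamma'(+\infty)=1$. So for $0<\theta<1$,
the supremum in \eqref{leg} is attained at the unique $r$ such that
$\gamma'(r)=1/\theta$. We can now check, by the hitting time argument
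of \cite{CGZ}, that \eqref{leg} needs no ellipticity.

\begin{lemma}\label{ldp}
Under \eqref{H}, for almost every $\omega$, $S_n/n$ satisfies a large
deviation principle under $\po$. Its rate function is given on $[0,1]$
by \eqref{leg}.
\end{lemma}

\begin{proof}
Define $I$ on $[0,1]$ by \eqref{leg}. It is convex, lower
semicontinuous, and finite by \eqref{gbound}, hence continuous. It is
also nondecreasing, with $I(0)=0$. Let $0<\theta\le1$ and
$k:=\lceil\theta n\rceil$. We have
\[
\po(S_n\ge\theta n)\le\po(\tau_k\le n)\le e^{rn}\eo(e^{-r\tau_k}),
\]
so $\limsup n^{-1}\log\po(S_n\ge\theta n)\le-I(\theta)$ by
\eqref{erg}.

If $\theta<1$, take $r$ with $\gamma'(r)=1/\theta$, and tilt $\po$ by
a density proportional to $e^{-r\tau_k}$. By \eqref{erg}, the
differentiability of $\gamma$ at $r$ and the exponential Chebyshev
inequality, $\tau_k/k\to1/\theta$ in probability under the tilted
laws. Therefore, for each $\e>0$,
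\[
\po(|S_n-k|\le\e n)\ge\po(|\tau_k-n|\le\e n)
\ge e^{-n[I(\theta)+r\e+o(1)]}.
\]
The same bounds hold for $-S_n$, whose environment also satisfies
\eqref{H}, with the corresponding function. The large deviation
principle follows by monotonicity and continuity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use $s=e^r-1=e^{-h}$ as a parameter, and write $\delta$ for
$\delta(h)$. Note that $s=O(\delta)$, because
$\delta\ge1/\ell(h)=e^{-o(h)}$. By \eqref{leg} and \eqref{gM},
\begin{equation}\label{param}
\theta=\frac{s}{(1+s)M_1(s)},\qquad I(\theta)=\theta\gamma(r)-r,\qquad
I'(\theta)=\gamma(r).
\end{equation}
Let $D:=s\,\partial_s$. A direct computation gives
$DM_k=k(M_k-M_{k+1})$. So for $j\ge1$, $D^jM_1$ is a linear
combination of differences $M_k-M_{k+1}$, and Lemma~\ref{Mk} yields
\begin{equation}\label{DM}
D^jM_1=O(\delta M_1),\qquad j\ge1.
\end{equation}
Consequently, the function
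\[
q:=D\log\theta=\frac1{1+s}-\frac{DM_1}{M_1}
\]
satisfies $q=1+O(\delta)$, and $D^jq=O(\delta)$ for $j\ge1$. In
particular, for small $\theta$, $s$ and $I$ are smooth functions of
$\theta$, and $\cD:=\theta\,\partial_\theta$ is equal to $q^{-1}D$.

By \eqref{gM} and \eqref{param}, $D[I'(\theta)]=M_1$. Together with
\eqref{DM}, this gives
\[
\cD I'=M_1/q=M_1[1+O(\delta)],\qquad
\cD^jI'=O(\delta M_1)\quad(j\ge2).
\]
For $k\ge2$ we deduce that
\begin{equation}\label{almost}
\theta^{k-1}I^{(k)}(\theta)=\cD(\cD-1)\cdots(\cD-k+2)\,I'
=(-1)^k(k-2)!\,\frac{1+O(\delta)}{\ell(h)}.
\end{equation}

We still have to replace $h$ by $h_\theta$. By \eqref{param} and
Lemma~\ref{Mk},
$\ell(h)e^{-h}\sim\theta=\ell(h_\theta)e^{-h_\theta}$. In view of
\eqref{potter}, this forces $h-h_\theta=O(1)$. Hence
$\delta(h)=O(\delta(h_\theta))$ and, by \eqref{incr},
$\ell(h)=\ell(h_\theta)[1+O(\delta(h_\theta))]$. So \eqref{almost}
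proves \eqref{eqmain} and \eqref{eqk}. Since $\ell(h)=e^{o(h)}$, we
also have $\ell(h_\theta)=\theta^{o(1)}$.

Finally, $\ell(h+y)\sim\ell(h)$ for each fixed $y$, so
$1/\ell(h)=o(\int_h^\infty du/\ell(u))$. Therefore a bounded change of
$h$ does not affect the equivalent \eqref{gequiv}, and
$r/\theta\sim1/\ell(h)=o(\gamma(r))$. Now \eqref{eq01} follows from
\eqref{param}.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

\begin{lemma}\label{finvar}
If $\sigma^2<\infty$, then $\ell(h)\sim2h^2/\sigma^2$ and $d(h)=O(h)$.
If moreover $\E|\xi|^3<\infty$, then $\ell(h)=2h^2/\sigma^2+O(h)$.
\end{lemma}

\begin{proof}
We use the gambler's ruin estimates for centred walks with finite
variance (Lawler and Limic \cite[Section 5.1]{LL}): for $h,n\ge1$,
\[
c/h\le a(h)\le C/h,\qquad \P(A_1>n)\le C/\sqrt n.
\]
Summing over excursions as in Step 3 of Lemma~\ref{key}, we have for
every interval $J$,
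\[
g(J):=\E\sum_{n<T_h}\one_{\{R_n\in J\}}
=\frac1{a(h)}\,\E\sum_{n<B_0\wedge A_h}\one_{\{V(n)\in J\}}.
\]
By \eqref{g1}, $g([0,y])\le Ch(1+y)$. In particular
$\ell^\up(h)\le Ch^2$, and \eqref{dbound} with $n=\lceil h^2\rceil$
gives $d^\up(h)=O(h)$. By \eqref{g2},
$g([h-y,h))\le C(1+y)^2a(h-y)/a(h)$. We use this for $y\le h/2$, and
the bound $Ch^2$ on the total mass otherwise. For all $y\ge0$, we get
\begin{equation}\label{gg}
g([0,y])\le Ch\min(1+y,h),\qquad g([h-y,h))\le C\min(1+y,h)^2.
\end{equation}

Since $R_{n+1}=(R_n+\xi_{n+1})^+$,
\[
R_{n+1}^2-R_n^2=2R_n\xi_{n+1}+\xi_{n+1}^2-[(R_n+\xi_{n+1})^-]^2.
\]
We sum over $n<T_h$ and take expectations. With $\chi:=R_{T_h}-h$,
this gives
\[
\sigma^2\ell^\up(h)=\E(h+\chi)^2+Q,\qquad
0\le Q\le\E[\xi^2g([0,|\xi|])].
\]
Considering the last step before $T_h$, we also have
$\E\chi^j\le\E[|\xi|^jg([h-|\xi|,h))]$ for $j=1,2$. By \eqref{gg},
\[
Q+\E\chi^2\le Ch\,\E[\xi^2\min(1+|\xi|,h)],\qquad
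\E\chi\le C\,\E[|\xi|(1+|\xi|)^2].
\]
If $\sigma^2<\infty$, the first bound is $o(h^2)$ by dominated
convergence, whence $\sigma^2\ell^\up(h)\sim h^2$. If
$\E|\xi|^3<\infty$, the first bound is $O(h)$ and the second is
$O(1)$, whence $\sigma^2\ell^\up(h)=h^2+O(h)$. The same holds for
$-V$.
\end{proof}

Recall that $h_\theta=t+\log\ell(h_\theta)$, so that $h_\theta\sim t$.
If $\sigma^2<\infty$, Lemma~\ref{finvar} gives more precisely
$h_\theta=t+2\log t+O(1)$, and $\delta(h_\theta)=O(1/t)$. Parts (i)
and (ii) now follow from Theorem~\ref{main} and Lemma~\ref{finvar}.

For (iii), let $\mu(h):=\P(|\xi|>h)$. As $h\to+\infty$, the process
$(V(\lfloor u/\mu(h)\rfloor)/h)_{u\ge0}$ converges in law, for the
Skorokhod topology, to a centred stable process $X$. The L\'evy
measure of $X$ gives masses $px^{-\alpha}$ and $(1-p)x^{-\alpha}$ to
$(x,\infty)$ and $(-\infty,-x)$. Let $T_x(X)$ be the first time at
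which $X$ exceeds its past infimum by at least $x$. It is a.s.\
positive and finite. The monotone process $x\mapsto T_x(X)$ has at
most countably many fixed discontinuities, hence none by scaling. So
$\mu(h)T_h$ converges in law to $T_1(X)$. By \eqref{geom}, these
variables have uniformly exponential tails for large $h$. Therefore
\[
\mu(h)\ell(h)\longrightarrow
c_{\alpha,p}:=\E T_1(X)+\E T_1(-X)\in(0,\infty).
\]
Since $\mu(h_\theta)\sim\mu(t)$, (iii) follows from
\eqref{eqmain}.\hfill$\Box$

\section{Comparison with the homogeneous walk}\label{seccomp}

We no longer assume \eqref{H}. We shall use the following known result
(see \cite{GH,CGZ}). If \eqref{ell} holds, $\E\xi<0$ and the walk has
speed $v\ge0$, then \eqref{leg} is valid for $v\le\theta\le1$. In this
case $\gamma$ is continuous on $[0,\infty)$ and $\gamma(0)=0$.

\subsection{Proof of Theorem \ref{comp}}

As Devulder \cite{De} does for the diffusion, we first compare the
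Laplace exponents of the hitting times. The homogeneous walk with
speed $v$ corresponds to $\rho_i\equiv m$, and we put a hat on the
quantities attached to it. Fix $r>0$. Equation \eqref{phi} can be
written as
\begin{equation}\label{phi2}
\frac1{\phi_0}=e^r(1+\rho_0)-\rho_0\,\phi_{-1}.
\end{equation}
In particular, $1/\widehat\phi>1$ is a root of
$\Pi(y):=y^2-e^r(1+m)y+m$. It is the larger root, because $\Pi(1)<0$.

Let $y:=\E(1/\phi_0)$. The variable $\phi_{-1}$ is independent of
$\rho_0$ and has the law of $\phi_0$. So by \eqref{phi2} and Jensen's
inequality,
\[
y=e^r(1+m)-m\,\E\phi_0\le e^r(1+m)-m/y.
\]
Thus $\Pi(y)\le0$, and $y\le1/\widehat\phi$. Moreover $\phi_0$ is not
constant, since otherwise \eqref{phi2} would make $\rho_0$ constant. A
second use of Jensen's inequality gives
\begin{equation}\label{strict}
\gamma(r)=\E\log(1/\phi_0)<\log y\le\widehat\gamma(r),\qquad r>0.
\end{equation}

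Let $v<\theta<1$. By \eqref{gbound}, the supremum in \eqref{leg} is
attained at some $r\ge0$. If $r=0$, then
$I(\theta)=0<\widehat I(\theta)$. If $r>0$, then
$I(\theta)<\theta\widehat\gamma(r)-r\le\widehat I(\theta)$ by
\eqref{strict}. For $\theta=1$, \eqref{gbound} gives
$I(1)\le\E\log(1+\rho_0)<\log(1+m)=\widehat I(1)$.\hfill$\Box$

\subsection{Remarks}\label{subrem}

\noindent\emph{The zero speed case.} Recurrence is not necessary for
$I''$ to blow up at the origin. The threshold $\kappa=1/2$ below also
appears in \cite{De} and \cite{Ta} for the diffusion. We write
$f\asymp g$ when $cg\le f\le Cg$.

\begin{prop}
Assume \eqref{ell}, that $\rho_0$ is not constant, and that
$\E\rho_0^\kappa=1$ for some $\kappa\in(0,1)$. Then
\[
I''(\theta)\asymp\theta^{(2\kappa-1)/(1-\kappa)},\qquad\theta\to0^+.
\]
In particular, $I''(0^+)=+\infty$ if and only if $\kappa<1/2$.
\end{prop}

\begin{proof}
Here $\E\xi<0$ and $v=0$. Let $\P^*$ be obtained by tilting each
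$\xi_i$ by $e^{\kappa\xi_i}$. Under $\P^*$, $V$ has bounded increments
and positive drift. Hence
\[
a(h)=\E^*[e^{-\kappa V(A_h)};\,A_h<B_0]\ge ce^{-\kappa h}.
\]
So $\ell^\up(h)\le\E B_0/a(h)\le Ce^{\kappa h}$, while
$\ell^\dn(h)=O(h)$. By Lemma~\ref{low},
$M_2(s)\ge N(s)/4\ge cs^\kappa$ for small $s$.

On the other hand, for $r\le1$, \eqref{ell} gives
$-\log\phi_0\le C(1-\phi_0)\le C\min(1,r\eo\tau_1)$, and
$\eo\tau_1=1+2\sum_{k\ge0}\rho_0\rho_{-1}\cdots\rho_{-k}$ (see
\cite{So}). The mean number of visits of $V$ to a unit interval is
uniformly bounded under $\P^*$. Therefore
\[
\gamma(r)\le C\sum_{k\ge0}\E^*[e^{-\kappa V(k)}\min(1,re^{V(k)})]
\le C\sum_{j\in\Z}e^{-\kappa j}\min(1,re^j)\le Cr^\kappa.
\]
With $s=e^r-1$, we have $M_2(s)\le M_1(s)\le r\gamma'(r)\le\gamma(r)$
by \eqref{gM} and concavity. So $M_1\asymp M_2\asymp r^\kappa$. It
follows that $1/\theta=\gamma'(r)\asymp r^{\kappa-1}$ and
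$-\gamma''(r)=e^{2r}M_2/s^2-\gamma'(r)\asymp r^{\kappa-2}$. Finally,
$I''(\theta)=\gamma'(r)^3/|\gamma''(r)|\asymp r^{2\kappa-1}$.
\end{proof}

\noindent\emph{Hypothesis \eqref{H} cannot be weakened.} Suppose that
the RWRE is recurrent and is not the simple random walk. If
$\E|\xi|<\infty$, then \eqref{H} holds by \cite{So}. Otherwise
$\E\xi^+=\E\xi^-=\infty$, since the walk would be transient if exactly
one of them were finite. By \eqref{phi},
$\phi_i\le\omega_i/(e^r-1)$, so the limit in \eqref{erg} is $+\infty$.
The upper bound in the proof of Lemma~\ref{ldp} then shows that
$\po(|S_n|\ge\theta n)$ decays faster than exponentially for every
$\theta>0$.

\medskip
\noindent\emph{The random field Ising chain.} Let
$\e:=(1-e^{-2r})^{1/2}$. By \eqref{phi}, the positive vectors
$\Psi_n:=(\psi_n,\,(e^{-r}\psi_{n+1}-\psi_n)/\e)^{\mathsf T}$ satisfy
\[
\Psi_n=e^r\begin{pmatrix}1&\e\\ \e\rho_n&\rho_n\end{pmatrix}\Psi_{n-1}.
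\]
So $\gamma(r)-r$ is the top Lyapunov exponent of the matrices in
parentheses. Under \eqref{H} and with $\e=e^{-2J}$, this exponent is
the free energy $\mathcal F(J)$ of the Ising chain with coupling $J$
and field $(-\xi_n/2)$, normalized as in \cite{C2}. Thus
\eqref{gequiv} gives
\[
\mathcal F(J)\sim\int_{4J}^\infty\frac{du}{\ell(u)},\qquad
J\to+\infty,
\]
for every nonzero, integrable and centred i.i.d.\ field. When the
field has finite variance $\vartheta^2=\sigma^2/4$, we recover
Collin's equivalent $\vartheta^2/(2J)$.

\begin{thebibliography}{99}

\bibitem{BF} A.~Bovier and A.~Faggionato, Spectral analysis of Sinai's
walk for small eigenvalues. \emph{Ann. Probab.} \textbf{36} (2008),
198--254.

\bibitem{C1} O.~Collin, On the large interaction asymptotics of the
free energy density of the Ising chain with disordered centered
external field. arXiv:2403.19626.

\bibitem{C2} O.~Collin, Further results on the free energy of the
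random field Ising chain in the case of centered disorder.
arXiv:2511.18912.

\bibitem{CGGH} O.~Collin, G.~Giacomin, R.~L.~Greenblatt and Y.~Hu, On
the Lyapunov exponent for the random field Ising transfer matrix, in
the critical case. arXiv:2501.08797.

\bibitem{CGZ} F.~Comets, N.~Gantert and O.~Zeitouni, Quenched,
annealed and functional large deviations for one-dimensional random
walk in random environment. \emph{Probab. Theory Related Fields}
\textbf{118} (2000), 65--114.

\bibitem{De} A.~Devulder, Some properties of the rate function of
quenched large deviations for random walk in random environment.
arXiv:math/0502316.

\bibitem{Dy} F.~J.~Dyson, The dynamics of a disordered linear chain.
\emph{Phys. Rev.} \textbf{92} (1953), 1331--1338.

\bibitem{Fa} A.~Faggionato, Spectral analysis of 1D nearest-neighbor
random walks and applications to subdiffusive trap and barrier models.
arXiv:0905.2900.

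\bibitem{Fe} W.~Feller, \emph{An Introduction to Probability Theory
and its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GG} G.~Giacomin and R.~L.~Greenblatt, Lyapunov exponent for
products of random Ising transfer matrices: the balanced disorder
case. arXiv:2105.00018.

\bibitem{GH} A.~Greven and F.~den Hollander, Large deviations for a
random walk in random environment. \emph{Ann. Probab.} \textbf{22}
(1994), 1381--1428.

\bibitem{KV} M.~Kotowski and B.~Vir\'ag, Dyson's spike for random
Schroedinger operators and Novikov--Shubin invariants of groups.
arXiv:1602.06626.

\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem{NP} J.~Neveu and J.~Pitman, Renewal property of the extrema
and tree property of the excursion of a one-dimensional Brownian
motion. \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in
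Math. \textbf{1372} (1989), 239--247.

\bibitem{Si} Ya.~G.~Sinai, The limiting behavior of a one-dimensional
random walk in a random medium. \emph{Theory Probab. Appl.}
\textbf{27} (1982), 256--268.

\bibitem{So} F.~Solomon, Random walks in a random environment.
\emph{Ann. Probab.} \textbf{3} (1975), 1--31.

\bibitem{Ta} M.~Taleb, Large deviations for a Brownian motion in a
drifted Brownian potential. \emph{Ann. Probab.} \textbf{29} (2001),
1173--1204.

\bibitem{Th} D.~J.~Thouless, A relation between the density of states
and range of localization for one dimensional random systems.
\emph{J. Phys. C} \textbf{5} (1972), 77--81.

\end{thebibliography}
\end{document}
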